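# An autocovariance-based framework for online control of unknown linear systems, and the minimax regret

Claude

*Autonomous unpublished manuscript*

**Abstract.** A learner controls an unknown, partially observed linear system under changing convex costs, and is compared with the best stabilizing linear controller in hindsight. The known bounds on the regret over $T$ rounds leave a gap between $T^{1/2}$ and $T^{2/3}$. We close this gap. If the sample autocovariances of the noise over windows of length $k$ fluctuate at the rate $k^{-\gamma/2}$, where $0\le\gamma\le1$, then the minimax regret is $T^{(2-\gamma)/(3-\gamma)}$ up to logarithmic factors. White sensor noise whose level varies arbitrarily in time does not change this rate. The upper bound comes from a three-step procedure that filters the noise out of autocovariance moment equations and solves them by regularized minimum distance. Taking $\gamma=0$ shows that $T^{2/3}$ is optimal under adversarial noise. Taking $\gamma=1$ gives regret $T^{1/2}$ under stochastic noise and partial observation, without strong convexity.

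*Key words:* Autocovariance; Instrumental variables; Minimax regret; Minimum distance estimation; Nonstochastic control; Partial observation.

*JEL code:* C13, C32, C61

## 1 Introduction

Online control is the task of steering a dynamical system whose noise and costs are revealed only over time. Work on its regret includes Agarwal et al. (2019), Hazan et al. (2020), Simchowitz et al. (2020) and Cassel et al. (2022). See Tsiamis et al. (2023) for a survey of learning in control.

We study the system
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad y_t=Cx_t+e_t, \tag{1}$$
where $x_0=0$, $u_0=0$, and $A,B,C$ are unknown. In round $t=1,\dots,T$ the learner sees $y_t\in\mathbb R^{d_y}$, chooses $u_t\in\mathbb R^{d_u}$, pays $c_t(y_t,u_t)$, and is then shown the function $c_t$. The noise and the costs are fixed before play begins. With $G_i=CA^{i-1}B$ for $i\ge1$, model (1) reads
$$y=\nu+G*u, \tag{2}$$
where $*$ denotes convolution and $\nu$ is the output under zero input. We call $\nu$ the noise.

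A linear controller $u=Q*y$ produces $u=M*\nu$ with $M=(I-Q*G)^{-1}*Q$, and $M$ decays geometrically when the controller is stabilizing. Following Simchowitz et al. (2020), we fix $\kappa\ge4$ and $\rho\in(0,1)$, let $\mathcal M=\{M:\|M_i\|\le\kappa\rho^i,\ i\ge0\}$, and define the regret
$$\mathcal R_T=\sum_{t=1}^Tc_t(y_t,u_t)-\min_{M\in\mathcal M}\sum_{t=1}^Tc_t(y^M_t,u^M_t),\qquad u^M=M*\nu,\quad y^M=\nu+G*u^M .$$

The standard procedure injects random inputs, estimates $G$, and then acts as if the estimate were exact. For convex costs its regret is $\widetilde O(T^{2/3})$, under both full observation (Hazan et al., 2020) and partial observation (Simchowitz et al., 2020). Regret $\widetilde O(T^{1/2})$ or better has been obtained in three situations:

- The system is known (Agarwal et al., 2019).
- The costs are strongly convex (Lale et al., 2020; Simchowitz, 2020).
- The state is observed exactly and the disturbances are i.i.d. (Plevrakis and Hazan, 2020; Cassel et al., 2022).

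Known lower bounds are of order $T^{1/2}$ (Simchowitz and Foster, 2020). To our knowledge, two questions have remained open for general convex costs. Can $T^{2/3}$ be improved under adversarial noise? Can it be improved under partial observation, at least when the noise is stochastic?

Our approach comes from time series analysis. Building on Bathia et al. (2010), Chang et al. (2020) use the fact that white noise contaminates the autocovariance function only at lag zero. They form moment equations from the other lags with the help of instruments, and solve these by regularized minimum distance. We apply this idea to the residuals of a pilot model in closed loop. Errors in the pilot model show up in the autocovariances of the residuals, so they can be learned while a good controller is running.

Three difficulties arise. The noise is coloured, and its own autocovariances are confounded with the model error. Removing them requires changing the controller, which is costly. Finally, the learner's loss estimates depend on its own actions, so the usual analysis of algorithms that switch rarely does not apply.

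We make three contributions.

1. We construct a learner with expected regret $\widetilde O(T^{(2-\gamma)/(3-\gamma)})$, where $\gamma$ measures the stability of the sample autocovariances of the noise.
2. We prove a lower bound that matches it, up to logarithmic factors, for every $\gamma\in[0,1]$.
3. We deduce that the answer to the first question is no, and that the answer to the second is yes, with regret $\widetilde O(T^{1/2})$.

Section 2 develops Steps 1 and 2, which estimate the model error from autocovariances. Section 3 gives Step 3 and the two regret bounds. Section 4 answers the two questions. The proofs are in the Appendix.

**Notation.** Signals vanish for $t\le0$. We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|v\|_V^2=v^\top Vv$. For a filter, $\|M\|_1=\sum_i\|M_i\|$ and $\|M\|_F^2=\sum_i\|M_i\|_F^2$. Finite filters are identified with vectors. The letter $K$ denotes constants that depend only on $(\kappa,\rho,d_y,d_u)$. Both $a\lesssim b$ and $a=\widetilde O(b)$ mean that $\|a\|\le Kb\log^cT$ for an absolute constant $c$. For signals such bounds hold at each time. Throughout, $T$ exceeds a threshold that depends on $(\kappa,\rho,d_y,d_u,\gamma)$.

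## 2 Autocovariance-based identification in closed loop

### 2.1 Methodology

Fix $\gamma\in[0,1]$ and put
$$k=\lceil T^{1/(3-\gamma)}\rceil,\qquad m=\lceil\log^{3/2}T\rceil,\qquad \delta=(k/T)^{1/2},\qquad\sigma=k^{-\gamma/2}.$$
These quantities satisfy
$$\delta\sigma\asymp1/k,\qquad\delta\lesssim\sigma,\qquad\delta^2\lesssim1/k,\qquad k\lesssim T/k. \tag{3}$$
Every autocovariance sequence below is extended to negative lags by $\Gamma_{-h}=\Gamma_h^\top$.

**Step 1 (pilot).** Play $u_t=0$ for $k$ rounds, and set $\widetilde\Gamma_h=k^{-1}\sum_{t\le k}y_ty_{t-h}^\top$. Next play vectors of independent random signs for $m+n_0$ rounds, where $n_0=\lceil T/k\rceil$. For $1\le i\le m$, let $G^0_i$ be the average of $y_tu_{t-i}^\top$ over the last $n_0$ of these rounds. Define the residual series and the unknown model error by
$$r=y-G^0*u,\qquad\Delta=(G_i-G_i^0)_{1\le i\le m}.$$

Let $R=1+\kappa/(1-\rho)$. Consider the filters $M$ with lags $0,\dots,3m$ and $\|M\|_1\le R$, and let $\mathcal N$ be a minimal $T^{-1}$-net of this set in $\|\cdot\|_1$. Then $\log|\mathcal N|\lesssim1$. To *use* $M\in\mathcal N$ in round $t$ is to play $(M*r)_t$, projected onto the ball of radius $2\kappa R$.

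Split the remaining rounds into blocks $\mathcal B_1,\mathcal B_2,\dots$ of length $k$. Play zero in the fewer than $k$ rounds left over.

**Step 2 (block estimates).** While $M$ is in use, $r\approx\nu+\Theta*\nu$, where $\Theta=\Delta*M$ has lags $1,\dots,4m$. To first order, such a filter changes an autocovariance sequence $\Gamma$ by
$$\mathcal L_\Gamma(\Theta)_h=\sum_{i=1}^{4m}\big(\Theta_i\Gamma_{h-i}+\Gamma_{h+i}\Theta_i^\top\big).$$
Let $\mathcal P$ be the orthogonal projection that keeps lags $0,\dots,5m$ and removes the multiple of the identity from lag zero. When $d_y=1$, it discards lag zero entirely.

Let $\widehat\Gamma^b_h$ be the average of $r_tr_{t-h}^\top$ over the second half of $\mathcal B_b$. For $\gamma>0$, define
$$Z_b=\arg\min_\Theta\big\|\mathcal P\{\widehat\Gamma^b-\widetilde\Gamma-\mathcal L_{\widehat\Gamma^b}(\Theta)\}\big\|_F, \tag{4}$$
taking the solution of least norm. For $\gamma=0$, set $Z_b=0$.

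### 2.2 Rates for the block estimates

**Condition 1.** (i) $\|G_i\|\le\kappa\rho^{i-1}$ and $\|\nu_t\|\le\kappa$ for all $i$ and $t$. (ii) $|c_t(z)-c_t(z')|\le\kappa\max(1,\|z\|,\|z'\|)\|z-z'\|$ for all $t,z,z'$.

These are the usual stability and growth assumptions, and they admit quadratic costs. Adding a constant to $c_t$ does not change the regret, so the learner may normalize $c_t(0)=0$.

**Condition 2.** There are numbers $\tau_t\in[0,\kappa]$ and matrices $\Gamma_h$ such that:

(i) $\|\Gamma_h\|\le\kappa\rho^{|h|}$ for all $h$, and $\sum_h\Gamma_he^{-\mathrm ih\theta}\succeq\kappa^{-1}I$ for all $\theta$.

(ii) For every interval $\mathcal I\subset\{1,\dots,T\}$ and every $0\le h\le\log^2T$,
$$\Big\|\sum_{t\in\mathcal I}\big(\nu_t\nu_{t-h}^\top-\Gamma_h-\tau_t1\{h=0\}I\big)\Big\|\le\kappa|\mathcal I|^{1-\gamma/2}\log^2T .$$

Condition 2 concerns a single sequence, and is a quantitative form of quasi-stationarity (Ljung, 1999). The term $\tau_t$ allows white noise of arbitrary time-varying level. For $\gamma=0$ the condition follows from Condition 1, on taking $\Gamma_h=1\{h=0\}I$ and $\tau_t=0$. Section 4.2 verifies it with $\gamma=1$ for stochastic noise.

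**Theorem 1.** *Let Conditions 1 and 2 hold. There is an event $\mathcal G$, determined by Step 1 and of probability at least $1-T^{-1}$, on which $\|\Delta\|_1\lesssim\delta$ and the following holds. If a single $M\in\mathcal N$ is used throughout $\mathcal B_b$, then*
$$Z_b=\Delta*M+E_b+\widetilde O(1/k),$$
*where $E_b$ depends only on $\nu$ and satisfies $\|E_b\|_F\lesssim\sigma$.*

**Remark 2.1.** (i) The levels $\tau_t$ do not enter the bound, because $\mathcal P$ removes them. (ii) The term $E_b$ is not centred and may drift slowly. Step 3 removes it with an instrument.

## 3 Instrumented minimum distance control framework

### 3.1 An illustrative example

Let all signals be scalar, let $\Delta$ have one lag, and let $u_t=\theta r_t$. Then $r_t\approx\nu_t+\Delta\theta r_{t-1}$. If $\nu$ is white, the lag-one autocorrelation $Z$ of $r$ is close to $\Delta\theta$, whatever the noise level. If $\nu$ has a small unknown autocorrelation $E$, then $Z\approx\Delta\theta+E$, and a single gain cannot separate the two terms.

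Now draw two gains $\theta^0,\theta^1$ independently from the same law before the block starts, and use $\theta^1$. The variable $X=(\theta^1-\theta^0)/2$ is uncorrelated with both $E$ and $\theta^0+\theta^1$. This gives the moment equation $\mathbb E\{X(Z-X\Delta)\}\approx0$.

That switching between feedback laws restores identifiability is classical (Söderström et al., 1976). Centred random actions were used against confounding in bandit problems by Krishnamurthy et al. (2018).

### 3.2 A general control procedure

Let $X(M)$ be the matrix of the linear map $D\mapsto D*M$, where $D$ ranges over $d_y\times d_u$ filters with lags $1,\dots,m$. Put $\lambda=1+\max_{M\in\mathcal N}\|X(M)\|_F^2$, so that $\lambda\lesssim1$. For a filter $M$ and a signal $v$, write
$$z(M,v)=(v+G^0*M*v,\ M*v).$$
The tuning parameters are
$$\beta=K_1\sigma\log^{c_1}T,\qquad\Lambda=K_2\log^{c_2}T,\qquad\eta=1/(4\Lambda k),$$
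with constants fixed in Section A.4.

**Step 3 (control).** In block $b$, proceed as follows.

(a) Let $p_b(M)\propto\exp\{-\eta\sum_t\ell_t(M)\}$ on $\mathcal N$. The sum runs over all rounds of earlier blocks, and $\ell_t$ is defined in (e). Let $\bar M_b$ be the mean of $p_b$.

(b) Using the instruments $X_a$ of earlier blocks, compute
$$\widehat\Delta_b=\arg\min_{\|D\|_F\le1}\Big\{\sum_{a<b}\|Z_a-X_aD\|_F^2+\lambda\|D\|_F^2\Big\},\qquad V_b=\lambda I+\sum_{a<b}X_a^\top X_a .$$
Define the widths $\omega_b(M)=\|X(M-\bar M_b)V_b^{-1/2}\|_F$, which are at most $2$.

(c) Independently draw $M_b^0,M_b^1,\dots$ from $p_b$, and $U_b^1,U_b^2,\dots$ uniformly on $[0,1]$. Put
$$J_b=\min\{j\ge1:U_b^j\le1/2\},\qquad X_b=\tfrac12X(M_b^1-M_b^0)\,1\{J_b=1\}.$$

(d) In round $t\in\mathcal B_b$, let $q_t(M)=\exp\{-\eta\sum_{t'\in\mathcal B_b,\,t'<t}\ell_{t'}(M)\}$. Use the controller
$$\pi_t=M_b^{j_t},\qquad j_t=\min\{j\ge1:U_b^j\le q_t(M_b^j)\}.$$

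(e) After round $t$, compute for each $M\in\mathcal N$
$$\widehat v^M=r+\widehat\Delta_b*(M*r-u),\qquad\widehat f_t(M)=c_t\{z(M,\widehat v^M)_t\},\qquad\ell_t(M)=\Lambda+\widehat f_t(M)-\beta\omega_b(M).$$

The choice of $\Lambda$ ensures that $0\le\ell_t\le2\Lambda$, so $q_t\ge e^{-1/2}>1/2$. Hence $j_t$ is nondecreasing within a block and never exceeds $J_b$. In particular, $M_b^1$ is used throughout the block when $J_b=1$.

Rule (d) is a version of the shrinking dartboard of Geulen et al. (2010). Subtracting a confidence width in (e) follows the optimism principle, as in Cassel et al. (2022).

### 3.3 Theoretical properties

**Theorem 2.** *Let Conditions 1 and 2 hold. Given any outcome of Step 1 in $\mathcal G$, with probability at least $1-T^{-1}$ we have $\|\widehat\Delta_b-\Delta\|_{V_b}\lesssim\sigma$ for all $b$.*

**Theorem 3.** *Under Conditions 1 and 2, the three-step procedure satisfies*
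$$\mathbb E\,\mathcal R_T\lesssim T^{(2-\gamma)/(3-\gamma)}.$$

**Remark 3.1.** (i) The proof gives the bound $T/k+k+\sigma(Tk)^{1/2}$ up to logarithmic factors. The first term pays for switching and the last for estimation. (ii) Convexity of the costs is not used. (iii) The procedure needs $\gamma$ as an input. It also enumerates $\mathcal N$, so its running time is quasi-polynomial in $T$ for fixed dimensions. We determine the optimal regret, and leave open whether it is attainable in polynomial time for $\gamma>0$.

The next theorem shows that the exponent cannot be improved.

**Theorem 4.** *Let $\gamma\in[0,1]$ and $d_y=d_u=3$. For every learner there is an instance satisfying Conditions 1 and 2 on which*
$$\mathbb E\,\mathcal R_T\ge\frac{T^{(2-\gamma)/(3-\gamma)}}{5\log^3T}.$$
*The instance has $A=0$, $C=I$, $e_t=0$, $\|B-I\|\le1/2$ and nonnegative convex costs. The bound already holds against a static stabilizing state feedback. For $\gamma=0$, the cost is a single function known in advance.*

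**Remark 3.2.** (i) The construction uses the state to charge the learner for changing its gain, and hides $B$ behind noise that drifts on many time scales. Multi-scale noise was introduced for bandits with switching costs by Dekel et al. (2014). (ii) The cost grows quadratically in the input, as Condition 1(ii) permits. Without this term, a few very large inputs would reveal $B$ cheaply.

## 4 Applications

### 4.1 Adversarial noise

Condition 2 imposes nothing when $\gamma=0$. Theorems 3 and 4 therefore give the following.

**Corollary 1.** *Under Condition 1 alone, with convex costs and $d_y=d_u=3$, the minimax expected regret is $T^{2/3}$ up to logarithmic factors. This remains true when the state is observed exactly and the cost is fixed and known.*

The hard system is stable and controllable in one step, so it lies in the setting of Hazan et al. (2020). Their bound, and the bound of Simchowitz et al. (2020) for convex costs, are thus optimal in $T$ up to logarithmic factors. The strong convexity assumption of Simchowitz (2020) cannot be dropped.

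### 4.2 Partial observation with stochastic noise

**Corollary 2.** *Let $A$ have spectral radius below one, and let all the vectors $w_t$ and $e_t$ be independent, centred and uniformly bounded. Suppose that $\operatorname{Cov}(w_t)=\Sigma_w$ and $\operatorname{Cov}(e_t)=\Sigma_e+\tau_tI$, where $\Sigma_e\succ0$ and $(\tau_t)$ is any bounded nonnegative sequence. Let the costs satisfy Condition 1(ii). They may depend on the whole noise sequence. If $\kappa$ and $\rho$ are large enough for the system, the procedure with $\gamma=1$ has $\mathbb E\,\mathcal R_T\lesssim T^{1/2}$.*

This improves the $T^{2/3}$ bound of Simchowitz et al. (2020) in this setting. Unlike Plevrakis and Hazan (2020) and Cassel et al. (2022), it needs neither an observed state nor identically distributed noise. Their algorithms, however, run in polynomial time.

## Appendix

## A Technical proofs

All inputs are bounded by $K$, and hence so are all outputs. It follows that $\|G^0\|_1$, $\|\Delta\|_1$ and $r$ are $\widetilde O(1)$ for every outcome. Define
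$$v^M=\nu+\Delta*M*\nu,\qquad f_t(M)=c_t\{z(M,v^M)_t\}.$$
Given Step 1, the function $f_t$ is not random. The arguments of $c_t$ in $f_t$ and $\widehat f_t$ are always $\widetilde O(1)$. By Condition 1(ii), so are $f_t$, $\widehat f_t$, and the Lipschitz constant of $c_t$ on the relevant ball.

### A.1 Auxiliary lemmas

**Lemma 1.** *Let $\mathcal G=\{\|\Delta\|_1\le Km\delta\log^{1/2}T\}$ with $K$ large. Then $\mathbb P(\mathcal G)\ge1-T^{-1}$. On $\mathcal G$, the projection of the inputs is never active, and*
$$r=\nu+\Delta*u+O(1/T)=\nu+\widetilde O(\delta). \tag{A.1}$$

*Proof.* We have $\mathbb EG_i^0=G_i$. Changing one of the $m+n_0$ random inputs changes an entry of $G_i^0$ by at most $K/n_0$, because $\|G\|_1\le K$. McDiarmid's inequality and a union bound give the probability claim.

The first equality in (A.1) follows from (2) and $\sum_{i>m}\|G_i\|\le K\rho^m\le T^{-2}$. The second holds on $\mathcal G$ because the inputs are bounded. Thus $\|r_t\|\le2\kappa$, and $\|(M*r)_t\|\le2\kappa R$ for all $M\in\mathcal N$. $\square$

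**Lemma 2.** *Let $\Gamma$ satisfy Condition 2(i), and let $\Gamma'_h=\Gamma_h+\tau1\{h=0\}I$ with $\tau\in[0,\kappa]$. Every filter $\Theta$ with lags $1,\dots,4m$ satisfies $\|\Theta\|_F\le K\|\mathcal P\mathcal L_{\Gamma'}(\Theta)\|_F$.*

*Proof.* Identify sequences with their Fourier series in $e^{-\mathrm ih\theta}$, so that $\|\cdot\|_F$ is the $L^2$ norm. The series $F$ of $\Gamma'$ satisfies $K^{-1}I\preceq F\preceq KI$. By the matrix spectral factorization theorem (Wiener and Masani, 1957), $F=\Psi\Psi^*$, where $\Psi$ and $\Psi^{-1}$ contain only nonnegative lags. The bounds on $F$ show that both are bounded by $K$.

The series of $\mathcal L_{\Gamma'}(\Theta)$ is $\Theta F+F\Theta^*$. Write it as $S+\alpha I$, where $\alpha I$ is the part of lag zero removed by $\mathcal P$. Its coefficient at a lag $h>5m$ has norm at most $K\rho^{h-4m}\|\Theta\|_1$, and its negative lags are transposes of its positive lags. Therefore
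$$\|S\|_F\le\sqrt2\,\|\mathcal P\mathcal L_{\Gamma'}(\Theta)\|_F+Km^{1/2}\rho^m\|\Theta\|_F. \tag{A.2}$$

The filter $Y=\Psi^{-1}\Theta\Psi$ contains only positive lags, and
$$Y+Y^*=\Psi^{-1}S(\Psi^{-1})^*+\alpha\Psi^{-1}(\Psi^{-1})^*.$$
Take the trace and average over $\theta$. The left side gives zero, while $\operatorname{tr}\{\Psi^{-1}(\Psi^{-1})^*\}=\operatorname{tr}F^{-1}\ge K^{-1}$. Hence $|\alpha|\le K\|S\|_F$.

Since $Y$ and $Y^*$ occupy disjoint lags, $\sqrt2\|Y\|_F=\|Y+Y^*\|_F\le K\|S\|_F$. Thus $\|\Theta\|_F\le K\|S\|_F$. Substitute (A.2) and absorb its last term. $\square$

Call a round $t\in\mathcal B_b$ *steady* if the rounds $t-5m,\dots,t$ all lie in $\mathcal B_b$ and share the index $j_t$. At most $5mJ_b$ rounds of $\mathcal B_b$ are not steady.

**Lemma 3.** *The following hold on $\mathcal G$.*

*(i) For each $M^*\in\mathcal M$ there is $M^\circ\in\mathcal N$, determined by $M^*$ and Step 1, such that $|f_t(M^\circ)-c_t(y_t^{M^*},u_t^{M^*})|\lesssim1/k$ for all $t$.*

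*(ii) In a steady round $t\in\mathcal B_b$, we have $c_t(y_t,u_t)=\widehat f_t(\pi_t)$ and, for all $M\in\mathcal N$,*
$$|\widehat f_t(M)-f_t(M)|\lesssim\|(\widehat\Delta_b-\Delta)*(M-\pi_t)\|_F+1/k .$$

*Proof.* (i) Let $M'$ be $M^*$ truncated at lag $m$, and put $M''=M'-M'*\Delta*M'$. This filter has lags at most $3m$, and $\|M''\|_1\le R$. Expanding in $\Delta$ gives
$$M''*v^{M''}=M'*\nu+\widetilde O(\delta^2),$$
$$v^{M''}+G^0*M''*v^{M''}=\nu+(\Delta+G^0)*M'*\nu+\widetilde O(\delta^2).$$
The truncations of $M^*$ and $G$ contribute $O(1/T)$. Take $M^\circ\in\mathcal N$ within $1/T$ of $M''$, and use (3).

(ii) The vector $z(M,v)_t$ involves $v$ only at times $t-4m,\dots,t$. At those times $\widehat v^M$ involves $M*r-u$ only at times $t-5m,\dots,t-1$, where $u=\pi_t*r$. For $M=\pi_t$ this gives $z(\pi_t,\widehat v^{\pi_t})_t=z(\pi_t,r)_t=(y_t,u_t)$. For general $M$, (A.1) gives
$$\widehat v^M-v^M=(\widehat\Delta_b-\Delta)*(M*r-u)+\Delta*M*(r-\nu)+O(1/T).$$
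At the relevant times, the first term equals $(\widehat\Delta_b-\Delta)*(M-\pi_t)*r$. The rest is $\widetilde O(\delta^2)$. The Lipschitz bound on $c_t$ and (3) finish the proof. $\square$

### A.2 Proof of Theorem 1

Work on $\mathcal G$ and put $\Theta=\Delta*M$, so that $\|\Theta\|_1\lesssim\delta$. If $\gamma=0$, then $\delta\asymp1/k$ and the claim holds with $E_b=0$. Now let $\gamma>0$.

Let $\Gamma_h^b$ be the average of $\nu_t\nu_{t-h}^\top$ over the second half of $\mathcal B_b$. By Condition 2 and (A.1), for $|h|\le9m$,
$$\Gamma^b_h=\Gamma_h+\tau1\{h=0\}I+\widetilde O(\sigma),\qquad\widehat\Gamma^b_h=\Gamma^b_h+\widetilde O(\delta), \tag{A.3}$$
where $\tau\in[0,\kappa]$ is an average of the $\tau_t$. The first relation also holds for $\widetilde\Gamma$, with another value of $\tau$. Hence $\|\mathcal P(\Gamma^b-\widetilde\Gamma)\|_F\lesssim\sigma$.

After the first $m$ rounds of the block, (A.1) and $u=M*r$ give
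$$r=\nu+\Theta*r+O(1/T)=\nu+\Theta*\nu+\widetilde O(\delta^2).$$
Substitute this into $\widehat\Gamma_h^b$ for $0\le h\le5m$. Shifting the averaging window by at most $5m$ changes an average of bounded terms by $O(m/k)$. Therefore
$$\mathcal P(\widehat\Gamma^b-\widetilde\Gamma)=\mathcal P(\Gamma^b-\widetilde\Gamma)+\mathcal P\mathcal L_{\Gamma^b}(\Theta)+\widetilde O(\delta^2+\delta/k). \tag{A.4}$$

Write $\mathcal A=\mathcal P\mathcal L_{\Gamma^b}$ and $\widehat{\mathcal A}=\mathcal P\mathcal L_{\widehat\Gamma^b}$. Both $\sigma$ and $\delta$ decay as powers of $T$. By Lemma 2 and (A.3), both maps therefore have least singular value at least $K^{-1}$. They have norm $\widetilde O(1)$ and differ by $\widetilde O(\delta)$. Their left inverses, given by $\mathcal A^+=(\mathcal A^\top\mathcal A)^{-1}\mathcal A^\top$, thus have norm at most $K$ and differ by $\widetilde O(\delta)$.

By (4), $Z_b$ is $\widehat{\mathcal A}^+$ applied to (A.4), whose norm is $\widetilde O(\sigma+\delta)$. Hence
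$$Z_b=\Theta+\mathcal A^+\mathcal P(\Gamma^b-\widetilde\Gamma)+\widetilde O(\delta\sigma+\delta^2+\delta/k).$$
The middle term depends only on $\nu$, and we take it as $E_b$. By (3), the remainder is $\widetilde O(1/k)$. $\square$

### A.3 Proof of Theorem 2

Put $S_b=\sum_{a<b}X_a^\top Z_a$. Up to a constant, the objective in (b) equals $\|D-V_b^{-1}S_b\|_{V_b}^2$. Since $\Delta$ is feasible,
$$\|\widehat\Delta_b-\Delta\|_{V_b}\le2\|S_b-V_b\Delta\|_{V_b^{-1}}.$$

If $J_a=1$, Theorem 1 gives $Z_a=X_a\Delta+N_a+\varepsilon_a$, where
$$N_a=E_a+\tfrac12\Delta*(M_a^0+M_a^1),\qquad\|\varepsilon_a\|_F\lesssim1/k .$$
Here $\|N_a\|_F\le\bar\sigma$ for a deterministic $\bar\sigma\lesssim\sigma$. If $J_a>1$, then $X_a=0$ and we set $N_a=\varepsilon_a=0$. Thus
$$S_b-V_b\Delta=-\lambda\Delta+\sum_{a<b}X_a^\top\varepsilon_a+\sum_{a<b}X_a^\top N_a .$$

We bound the three terms in the $V_b^{-1}$ norm. The first is at most $\lambda^{1/2}\|\Delta\|_F\lesssim\sigma$. Because $V_b\succeq\sum_{a<b}X_a^\top X_a$, the second is at most
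$$\Big(\sum_{a<b}\|\varepsilon_a\|_F^2\Big)^{1/2}\lesssim(T/k)^{1/2}/k\asymp\sigma .$$

For the third, condition on the history before block $a$, on $J_a$, and on the unordered pair $\{M_a^0,M_a^1\}$. Then $N_a$ is fixed, and $X_a$ is a fixed matrix times a uniform random sign. So for each vector $\vartheta$,
$$\exp\Big\{\vartheta^\top\sum_{a<b}X_a^\top N_a-\frac{\bar\sigma^2}2\sum_{a<b}\|X_a\vartheta\|^2\Big\}$$
is a supermartingale in $b$. As in Abbasi-Yadkori et al. (2011), integrate $\vartheta$ against the centred normal law with covariance $(\lambda\bar\sigma^2)^{-1}I$ and apply Ville's inequality. With probability at least $1-T^{-1}$, for all $b$,
$$\Big\|\sum_{a<b}X_a^\top N_a\Big\|_{V_b^{-1}}^2\le\bar\sigma^2\{\log\det(V_b/\lambda)+2\log T\}.$$
Finally, $\|X_a\|_F^2\le\lambda$ implies
$$\log\det(V_b/\lambda)\le md_yd_u\log(1+T)\lesssim1. \tag{A.5}$$
This completes the proof. $\square$

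### A.4 Proof of Theorem 3

*Choice of constants.* Let $\mathcal G_b$ be the event that $\mathcal G$ holds and that the bound of Theorem 2 holds at $b$. It is determined before block $b$, and $\mathbb P(\mathcal G_b^c)\le2/T$. On $\mathcal G_b$,
$$\|(\widehat\Delta_b-\Delta)*(M-M')\|_F\le\|X(M-M')V_b^{-1/2}\|_F\,\|\widehat\Delta_b-\Delta\|_{V_b}\lesssim\sigma\{\omega_b(M)+\omega_b(M')\}.$$
The constants here and in Lemma 3 do not involve $\beta$ or $\Lambda$. We may therefore choose $K_1,c_1$ so that, on $\mathcal G_b$ and in steady rounds,
$$|\widehat f_t(M)-f_t(M)|\le\beta\omega_b(M)+\beta\omega_b(\pi_t)+\widetilde O(1/k). \tag{A.6}$$
Then choose $K_2,c_2$ so that $\Lambda-2\beta$ bounds $|\widehat f_t|$, $|f_t|$ and $|c_t(y_t,u_t)|$ for every outcome.

Let $M^*$ be the best comparator. On $\mathcal G$ let $M^\circ$ be as in Lemma 3(i), and off $\mathcal G$ choose it arbitrarily in $\mathcal N$. Only $\widetilde O(T/k)$ rounds lie outside the blocks, so
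$$\mathbb E\,\mathcal R_T\le\widetilde O(T/k)+\mathbb E\sum_b\sum_{t\in\mathcal B_b}\{c_t(y_t,u_t)-f_t(M^\circ)\}. \tag{A.7}$$

*Analysis of one block.* Condition on a history in $\mathcal G_b$, and write $\mathbb E_b$ for the conditional expectation. Sums over $t$ now run over $\mathcal B_b$. The ideal losses
$$\ell_t^\circ=\Lambda+f_t-\beta\omega_b$$
lie in $[0,2\Lambda]$ and are not random under this conditioning. Put
$$\Xi=k\beta\sum_{j=1}^{J_b}\omega_b(M_b^j)+\Lambda'J_b,$$
with $\Lambda'\lesssim1$ deterministic and large enough. Apply (A.6) and Lemma 3(ii) in the steady rounds, and the bound $2\Lambda$ in the others. For every outcome of the block and every $M\in\mathcal N$, this gives
$$\sum_t|\ell_t(M)-\ell_t^\circ(M)|\le k\beta\omega_b(M)+\Xi, \tag{A.8}$$
$$\sum_tc_t(y_t,u_t)\le\sum_t\ell_t^\circ(\pi_t)-k\Lambda+3\Xi. \tag{A.9}$$
Let $\bar\omega_b$ be the mean of $\omega_b$ under $p_b$. The index $J_b$ is geometric and independent of the $M_b^j$, so
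$$\mathbb E_b\Xi\le\mathbb E_b(J_b\Xi)\lesssim1+k\beta\bar\omega_b .$$

Define $q_t^\circ$, $j_t^\circ$ and $\pi_t^\circ$ by rule (d) with $\ell^\circ$ in place of $\ell$, using the same draws. Since $q_t^\circ$ is not random, this is rejection sampling, and $\pi_t^\circ$ has law $p_t^\circ\propto p_bq_t^\circ$.

Suppose that $j_t\ne j_t^\circ$, and let $j$ be the smaller of the two. Then $j<J_b$, and $U_b^j$ lies between $q_t(M_b^j)$ and $q_t^\circ(M_b^j)$. By (A.8),
$$|U_b^j-q_t^\circ(M_b^j)|\le2\eta\,\Xi .$$
Given $J_b$ and all the $M_b^j$, the quantity $\Xi$ is fixed, and each $U_b^j$ with $j<J_b$ is uniform on $(1/2,1]$. Hence $j_t\ne j_t^\circ$ has probability at most $8\eta\,\mathbb E_b(J_b\Xi)$. Since $2\Lambda k\cdot8\eta=4$,
$$\mathbb E_b\sum_t\ell_t^\circ(\pi_t)\le\sum_t\langle p_t^\circ,\ell_t^\circ\rangle+4\,\mathbb E_b(J_b\Xi). \tag{A.10}$$

Define
$$\Pi_b=-\eta^{-1}\log\big\langle p_b,e^{-\eta\sum_t\ell_t}\big\rangle,$$
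and define $\Pi_b^\circ$ in the same way from $\ell^\circ$. The inequalities $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and $\log(1+x)\le x$ give
$$\sum_t\langle p_t^\circ,\ell_t^\circ\rangle\le\Pi_b^\circ+2k\eta\Lambda^2\le\Pi_b^\circ+\Lambda .$$
Both inner products inside the logarithms exceed $1/2$, so (A.8) yields
$$\Pi_b^\circ\le\Pi_b+2(k\beta\bar\omega_b+\Xi).$$
Applying (A.8) at $M^\circ$, where the width cancels, gives
$$\sum_t\ell_t(M^\circ)\le k\Lambda+\sum_tf_t(M^\circ)+\Xi .$$
Combining these three bounds with (A.9) and (A.10), we obtain
$$\mathbb E_b\Big[\sum_t\{c_t(y_t,u_t)-f_t(M^\circ)\}-\Pi_b+\sum_t\ell_t(M^\circ)\Big]\le\widetilde O(1+k\beta\bar\omega_b). \tag{A.11}$$
Off $\mathcal G_b$, the bracket is at most $4k\Lambda$. These histories contribute $\widetilde O(1)$ to the expected sum over all blocks.

*Summation over blocks.* The terms $\Pi_b$ telescope, so that
$$\sum_b\Big\{\Pi_b-\sum_{t\in\mathcal B_b}\ell_t(M^\circ)\Big\}\le\eta^{-1}\log|\mathcal N|\lesssim k .$$
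By (c) and Jensen's inequality,
$$\bar\omega_b^2\le\langle p_b,\omega_b^2\rangle=4\,\mathbb E_b\|X_bV_b^{-1/2}\|_F^2 .$$
Since $\|X_bV_b^{-1/2}\|_F^2\le1$, this squared norm is at most $2\log(\det V_{b+1}/\det V_b)$. By (A.5), $\mathbb E\sum_b\bar\omega_b^2\lesssim1$. The Cauchy–Schwarz inequality then gives $\mathbb E\sum_b\bar\omega_b\lesssim(T/k)^{1/2}$.

Summing (A.11) and using (A.7) and (3), we conclude that
$$\mathbb E\,\mathcal R_T\lesssim T/k+k+\sigma(Tk)^{1/2}\lesssim T/k\le T^{(2-\gamma)/(3-\gamma)}.\qquad\square$$

### A.5 Proof of Theorem 4

*Construction.* Let $\epsilon=1/(k\log^3T)$, and let $L$ be the integer with $k\le2^L<2k$. With independent standard normal variables $g_{l,j}$, put
$$\phi_t=\sum_{l=0}^Ls_l\,g_{l,\lceil t/2^l\rceil},\qquad s_l=2^{-l\gamma/2}/\log^2T .$$
For $\gamma>0$, let $\xi_t,\zeta_t,\zeta_t'$ be independent random signs. For $\gamma=0$, let $\xi_t=1$ and $\zeta_t=\zeta_t'=0$.

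Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis. For $s\in\{-1,1\}$, consider the system
$$y_t=(I+s\epsilon\,\mathbf e_2\mathbf e_1^\top)u_{t-1}+\nu_t,\qquad\nu_t=(\zeta_t,\ \xi_{t-1}\phi_t+\zeta_t',\ \xi_t)^\top .$$
Using superscripts for coordinates, define the costs
$$c_t(y,u)=|3+\xi_{t-1}y^{(2)}|+|u^{(2)}|+|\xi_tu^{(1)}-\xi_{t-1}(y^{(1)}-\zeta_t)|+\{(u^{(1)})^2-1\}_+ .$$
They are nonnegative and convex, and they satisfy Condition 1(ii) with $\kappa=4$. For $\gamma=0$ they are nonrandom and do not depend on $t$.

*Admissibility.* Let $\mathcal E$ be the event that $\max_t|\phi_t|\le1$ and Conditions 1 and 2 hold. We show that $\mathbb P(\mathcal E)\ge7/8$.

The variance $v$ of $\phi_t$ is $O(\log^{-3}T)$. So with probability tending to one, $\max_t|\phi_t|\le1$ and $\|\nu_t\|\le\sqrt6$. For $\gamma=0$ nothing more is needed.

For $\gamma>0$, take $\Gamma_h=1\{h=0\}\operatorname{diag}(1,1+v,1)$ and $\tau_t=0$. Given $\phi$ and for $t>h$, the mean of $\nu_t\nu_{t-h}^\top-\Gamma_h$ is $(\phi_t^2-v)\mathbf e_2\mathbf e_2^\top$ if $h=0$, and $\phi_t\mathbf e_2\mathbf e_3^\top$ if $h=1$. It is zero in all other cases. Each sign enters at most four summands. By McDiarmid's inequality, the sums over all intervals $\mathcal I$ and lags $h$ are within $K(|\mathcal I|\log T)^{1/2}$ of their conditional means, with probability tending to one.

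Let $\Sigma_{\mathcal I}$ be the covariance matrix of $(\phi_t)_{t\in\mathcal I}$. Its entries lie in $[0,1]$, so
$$\|\Sigma_{\mathcal I}\|_F^2\le\operatorname{Var}\Big(\sum_{t\in\mathcal I}\phi_t\Big)\le\sum_{l=0}^Ls_l^2\,|\mathcal I|\min(|\mathcal I|,2^l)\le|\mathcal I|^{2-\gamma}.$$
Apply the Gaussian tail bound, the Hanson–Wright inequality and a union bound. With probability tending to one, both $|\sum_{\mathcal I}\phi_t|$ and $|\sum_{\mathcal I}(\phi_t^2-v)|$ are at most $K|\mathcal I|^{1-\gamma/2}\log T$ for all $\mathcal I$. This proves the claim.

*Reduction.* Put $a_t=\xi_tu_t^{(1)}$. Let $\bar a_t$ be its projection onto $[-1,1]$, and let $a_t'=a_t-\bar a_t$. The learner's cost in round $t$ is at least
$$3+\phi_t+\xi_{t-1}\zeta_t'+s\epsilon a_{t-1}+|a_t-a_{t-1}|+(a_t^2-1)_++|u_t^{(2)}|-|u_{t-1}^{(2)}| .$$
The last two terms have a nonnegative sum over $t$.

The feedback $u_t=-s\,\mathbf e_1\mathbf e_3^\top y_t$ has a nilpotent closed loop and corresponds to a member of $\mathcal M$. It has $a_t=-s$ and $u_t^{(2)}=0$ for all $t\ge1$, and on $\mathcal E$ it attains the displayed bound. Since $(a_t^2-1)_+=a_t'^2+2|a_t'|$, it follows that on $\mathcal E$,
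$$\mathcal R_T+1\ge W_s:=\epsilon\sum_{t<T}(1+s\bar a_t)+H_{T-1},\qquad H_t=\sum_{i=1}^t\big(|\bar a_i-\bar a_{i-1}|+a_i'^2\big). \tag{A.12}$$
In particular, $W_s\ge0$.

*Information bound.* Reveal $\xi,\zeta,\zeta'$ to the learner, and condition on them and on its random seed. Its observations are then equivalent to $o_t=s\epsilon a_{t-1}+\phi_t$.

Define a stopped learner as follows. It acts as the original one until the first $t$ at which $H_t$ would exceed $\epsilon T$, and from then on it plays $a_i=\bar a_{t-1}$. Thus $H_{T-1}\le\epsilon T$ for the stopped learner. Let $\mathbb P_\pm$ be the laws of its observations under $s=\pm1$.

Put $\mathbf a=(a_0,\dots,a_{T-1})^\top$, and let $\Sigma=PP^\top$ be the Cholesky factorization of the covariance matrix of $\phi$. Then $P^{-1}o$ equals $s\epsilon P^{-1}\mathbf a$ plus a standard normal vector. The $t$-th coordinate of $P^{-1}\mathbf a$ is a function of $o_1,\dots,o_{t-1}$. The chain rule gives
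$$\mathrm{KL}(\mathbb P_+,\mathbb P_-)=2\epsilon^2\,\mathbb E_+(\mathbf a^\top\Sigma^{-1}\mathbf a).$$

Write $\phi=\Phi g$, where $g$ collects the $g_{l,j}$. Then $\mathbf a^\top\Sigma^{-1}\mathbf a=\min\{\|\theta\|^2:\Phi\theta=\mathbf a\}$, so it suffices to exhibit one solution $\theta$.

Let $\bar{\mathbf a}^{[l]}$ be constant on each dyadic interval of length $2^l$, and equal there to the first entry of $\bar{\mathbf a}$ in that interval. Then
$$\mathbf a=\mathbf a'+\sum_{l<L}(\bar{\mathbf a}^{[l]}-\bar{\mathbf a}^{[l+1]})+\bar{\mathbf a}^{[L]}.$$
The $l$-th difference is constant on dyadic intervals of length $2^l$. Its nonzero values are increments of $\bar{\mathbf a}$ over disjoint stretches of time, each at most $2$ in size. Their squares therefore sum to at most $2\sum_{i<T}|\bar a_i-\bar a_{i-1}|$. The vector $\bar{\mathbf a}^{[L]}$ has at most $\lceil T/k\rceil$ values, each at most $1$ in size.

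Assign $\mathbf a'$ to level $0$, and divide the values at level $l$ by $s_l\ge s_L$. This gives a solution $\theta$, and hence
$$\mathbf a^\top\Sigma^{-1}\mathbf a\le s_L^{-2}\big(4LH_{T-1}+\lceil T/k\rceil\big)\le KTk^{\gamma-1}\log^5T .$$
Since $T\le k^{3-\gamma}$, the divergence is at most $K/\log T\le1/8$. By Pinsker's inequality, $\mathbb P_+$ and $\mathbb P_-$ are within $1/4$ in total variation.

*Conclusion.* For the stopped learner,
$$\mathbb P_+\Big(\sum_{t<T}\bar a_t\ge0\Big)+\mathbb P_-\Big(\sum_{t<T}\bar a_t\le0\Big)\ge3/4 .$$
Average over the signs and the seed. For one value of $s$, the stopped learner then has $s\sum_{t<T}\bar a_t\ge0$ with probability at least $3/8$.

On that event the original learner has $W_s\ge\epsilon(T-1)$. Indeed, either no stop occurred and the first term in (A.12) is this large, or $H_{T-1}>\epsilon T$. Intersecting with $\mathcal E$ leaves probability at least $1/4$.

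Hence there is a noise realization in $\mathcal E$ for which $W_s\ge\epsilon(T-1)$ with probability at least $1/4$ over the learner's seed. On this instance, $\mathbb E\,\mathcal R_T\ge\epsilon(T-1)/4-1$, which implies the stated bound for large $T$. $\square$

### A.6 Proof of Corollary 2

Condition 1(i) holds for suitable $\kappa$ and $\rho$. Put $\Sigma_x=\sum_{j\ge0}A^j\Sigma_w(A^j)^\top$ and, for $h\ge0$,
$$\Gamma_h=CA^h\Sigma_xC^\top+1\{h=0\}\Sigma_e .$$
These matrices decay geometrically, and their Fourier series dominates $\Sigma_e$. So Condition 2(i) holds.

The state covariance under zero input converges geometrically to $\Sigma_x$. The expectation of the sum in Condition 2(ii) is therefore $O(1)$, uniformly in $\mathcal I$ and $h$.

Changing one noise vector changes that sum by at most a constant, and these maximal changes add up to $O(|\mathcal I|)$. By McDiarmid's inequality and a union bound, with probability at least $1-T^{-1}$ all these sums are $O\{(|\mathcal I|\log T)^{1/2}\}$. On this event Condition 2 holds with $\gamma=1$, and Theorem 3 applies conditionally on the noise and the costs. Off this event the regret is $O(T)$, because inputs and outputs are bounded. $\square$
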